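\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{euscript}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[textwidth=15cm,hcentering]{geometry}
\usepackage[colorlinks]{hyperref}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cons}[theo]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\oper}{\mathscr}
\newcommand{\HC}[1]{\mathrm{HH}_{\oper{E}_{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\TMF}{\mathrm{TMF}}
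\newcommand{\et}{\mathrm{et}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}

\title[Higher Hochschild cohomology beyond the $K(n)$-local category]{Higher Hochschild cohomology of the Lubin-Tate ring spectrum beyond the $K(n)$-local category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d$, we determine the modules $M$ over the Lubin-Tate spectrum $E_n$ for which the action map $\HC{d}(E_n,M)\to M$ is an equivalence. They are the $K(n)$-local modules if $d\leq 2$ and the $p$-complete modules if $d\geq 3$. The result holds for all of Lurie's oriented deformation rings and has consequences for $\TMF$. We also compute the higher Hochschild homology of $E_n$ without any localization, and we prove a converse for $d=3$.
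\end{abstract}

\maketitle
\tableofcontents

We study the higher Hochschild cohomology of the Lubin-Tate spectrum and of its relatives. We begin with the definition. For an $\oper{E}_d$-ring spectrum $A$, the factorization homology $\int_{S^{d-1}\times\R}A$ is an associative algebra whose left modules are the $\oper{E}_d$-modules over $A$. For such a module $M$, one sets
\[\HC{d}(A,M)=\Hom_{\int_{S^{d-1}\times\R}A}(A,M).\]
Evaluation at the unit gives the \emph{action map} $\HC{d}(A,M)\to M$. We write $\HC{d}(A)$ when $M=A$.

Let $E_n$ be a Lubin-Tate spectrum of height $n$ at a prime $p$. Horel proved in \cite{Horel} that $\HC{d}(E_n)\to E_n$ is an equivalence. His proof is a calculation in $K(n)$-homology. It extends to $K(n)$-local coefficients, but it does not see the lower chromatic layers. In the fourth section we find the exact class of coefficients for which the theorem holds.

\begin{theo*}[\ref{main}]
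Let $M$ be an $E_n$-module. The action map $\HC{d}(E_n,M)\to M$ is an equivalence if and only if
\begin{itemize}
\item $M$ is $K(n)$-local, when $d=1$ or $d=2$;
\item $M$ is $p$-complete, when $d\geq 3$.
\end{itemize}
The same is true with $E_n$ replaced by any oriented deformation ring of a one-dimensional $p$-divisible group of height $n$.
\end{theo*}

Thus all the intermediate chromatic layers disappear at once when $d$ reaches $3$, whatever the height and the prime. The reason is that the space of maps from $E_n$ to a $K(t)$-local commutative ring spectrum is $2$-truncated, and that its second homotopy group is a form of $\Z_p^{n-t}$. We prove this in the third section. It also shows that, modulo $p$, the higher Hochschild homology $\int_XE_n$ depends only on the $2$-type of the space $X$.

The oriented deformation rings of the theorem are those constructed by Lurie in \cite{EllII}. In general they are not local at a single Morava $K$-theory. In the fifth section we deduce that $\HC{d}(\TMF^\wedge_p)\to\TMF^\wedge_p$ is an equivalence exactly when $d\geq3$. We also compute the higher Hochschild homology of $E_n$ with no localization or completion.

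\begin{theo*}[\ref{homotopy groups}]
There is a flat $\pi_0E_n$-module $V$ with the following properties. The ring $\pi_*\int_{S^1}E_n$ is the exterior algebra on $\Sigma V$ over $\pi_*E_n$. The ring $\pi_*\int_{S^2}E_n$ has a filtration whose associated graded is the divided power algebra on $\Sigma^2V$. For $d\geq 3$,
\[\pi_*\int_{S^d}E_n\cong\pi_*E_n\oplus\bigoplus_{j\geq1}\pi_*E_n\otimes_{\pi_0E_n}\Sym^j(\Sigma^dV[1/p]).\]
\end{theo*}

In the sixth section we show that, among power series algebras, the class of oriented deformation rings cannot be enlarged when $d=3$.

\begin{theo*}[\ref{converse}]
Assume that the residue field of $E_n$ is algebraically closed. Let $A$ be an augmented commutative $E_n$-algebra with $\pi_*A\cong\pi_*E_n[[x_1,\ldots,x_r]]$, $|x_i|=0$. Then $\HC{3}(A)\to A$ is an equivalence if and only if $A$ is the oriented deformation ring of $G_0\times(\Q_p/\Z_p)^r$, where $G_0$ is the formal group defining $E_n$.
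\end{theo*}

We do not obtain such a classification for $d\geq4$. In the last section we weaken the $K(n)$-locality hypothesis in Horel's base change theorem for $E_n$-algebras to $p$-completeness, for $d\geq3$.

\subsection*{Related work}

For $K(n)$-local modules over $E_n$, the ``if'' part of the first theorem follows from \cite{Horel}, and also from Rognes's theory of formally \'etale extensions \cite{Rognes}. See \cite{Angeltveit} for $d=1$. Ramzi \cite{Ramzi} showed that the homotopy ring spectrum $E_n$ has a contractible space of $\oper{E}_d$-refinements, so we work throughout with the commutative structure.

Outside the $K(n)$-local category, the closest results that we know concern either height one or $d=1$. Stonek \cite{Stonek} computed $\int_{S^d}KU$ for all $d$. Ausoni and Richter \cite{AR} studied the $K(t)$-homology of the topological Hochschild homology of Johnson-Wilson spectra, and Agarwal \cite{Agarwal} described $\mathrm{THH}(E_2)$ by a chain of cofiber sequences.

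Our main tool is Lurie's theory of oriented $p$-divisible groups \cite{EllII,EllIII}. Passing to an extension of $L_{K(t)}E_n$ over which the \'etale part of the $p$-divisible group is constant is an idea from transchromatic character theory \cite{Stapleton}. In the sixth section we adjoin $p$-power roots to make a spectral sequence even. This device comes from \cite{BMS}, and we carry it out by the method of \cite{ABM}.

\section*{Conventions}

We work with $\infty$-categories, and all constructions on spectra are derived. We write $\Map(A,B)$ for the space of maps of commutative ring spectra, $\Map_E(A,B)$ for the space of maps of commutative $E$-algebras, and $\Hom_A(N,M)$ for the spectrum of maps of $A$-modules. A space is \emph{discrete} if all its components are contractible.

If $N_1,N_2,\ldots$ are modules over a commutative ring spectrum $A$, then $\langle N_1,N_2,\ldots\rangle$ is the localizing subcategory that they generate. It is stable under tensoring with any $A$-module.

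The spectrum $E_n$ is attached to a formal group of height $n$ over an arbitrary perfect field $k$ of characteristic $p$. We have $\pi_*E_n\cong W(k)[[u_1,\ldots,u_{n-1}]][u^{\pm1}]$ with $|u|=2$.

\section{Recollection on higher Hochschild cohomology}

Let $A$ be a commutative ring spectrum and $X$ a space. The commutative ring spectrum $\int_XA$ is defined by
\[\Map\Big(\int_XA,B\Big)\simeq\Map(X,\Map(A,B)).\]
When $X$ is a framed manifold, this is factorization homology \cite[Proposition 5.1]{AF}. The $\oper{E}_d$-modules over $A$ are therefore the modules over $\int_{S^{d-1}}A$ (see \cite{Francis,Horel}). Any $A$-module becomes an $\oper{E}_d$-module by restriction along $\int_{S^{d-1}}A\to A$. We call such $\oper{E}_d$-modules \emph{symmetric}. Since $S^d$ is the suspension of $S^{d-1}$, we have
\begin{equation}\label{suspension}
\int_{S^d}A\simeq A\otimes_{\int_{S^{d-1}}A}A.
\end{equation}

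\begin{defi}
We denote by $C_d(A)$, or $C_d$, the cofiber of the map $A\to\int_{S^d}A$ given by the base point. There is a splitting of $A$-modules $\int_{S^d}A\simeq A\oplus C_d$.
\end{defi}

\begin{lemm}\label{basic}
Let $d\geq1$.
\begin{enumerate}
\item For an $A$-module $M$, the fiber of the action map $\HC{d}(A,M)\to M$ is $\Hom_A(C_d,M)$.
\item $C_{d+1}$ belongs to $\langle C_d\rangle$.
\item Let $L$ be a Bousfield localization of spectra, possibly the identity, and $B$ an $L$-local commutative $A$-algebra. Then $L(B\otimes_A\int_{S^d}A)$ corepresents the functor $B'\mapsto\Omega^d\Map(A,B')$ on $L$-local commutative $B$-algebras. In particular, $B\otimes_AC_d$ is $L$-acyclic if and only if all these loop spaces are contractible.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{suspension} and adjunction, $\HC{d}(A,M)\simeq\Hom_A(\int_{S^d}A,M)$, and the action map is restriction to $A$. This proves (1). The bar construction for $\int_{S^{d+1}}A$ gives an exhaustive filtration of $C_{d+1}$ with quotients $\Sigma^jC_d^{\otimes_Aj}$, $j\geq1$. This proves (2). Statement (3) follows from the definition of $\int_{S^d}A$.
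\end{proof}

\section{Oriented deformation rings}

Let $\M$ be the functor sending a connective commutative ring spectrum $B$ to the space of $p$-divisible groups over $B$. For general $B$, put $\M(B)=\M(\tau_{\geq0}B)$. If $B$ is an ordinary ring, then $\M(B)$ is the usual groupoid of $p$-divisible groups.

Let $R_0$ be a Noetherian $\F_p$-algebra that is $F$-finite, meaning that its Frobenius is finite. Let $G_0$ be a $p$-divisible group over $R_0$ of dimension $1$ and height $h$. We assume that $G_0$ is \emph{nonstationary}: no nonzero tangent vector of $\Spec R_0$ induces a trivial first order deformation. We will use the following results of \cite{EllII}.

\begin{theo}[Lurie]\label{Lurie}
\leavevmode
\begin{enumerate}
\item \textup{(Theorem 3.0.11.)} There are a connective Noetherian commutative ring spectrum $R$, a map $R\to R_0$ and a lift $G$ of $G_0$ to $R$ with the following properties. The map $\pi_0R\to R_0$ is onto and $R$ is complete along its kernel $J$. If $B\to R_0$ is another such map from a connective Noetherian ring spectrum, then the space of maps $R\to B$ over $R_0$ is the space of lifts of $G_0$ to $B$.
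\item \textup{(Sections 3.2 and 3.3.)} The functor $\M$ is nilcomplete and cohesive. It has a $(-1)$-connective cotangent complex $L_\M$, whose pullback to a ring in which $p$ is nilpotent is almost perfect. The spectral cotangent complex of an $F$-finite Noetherian $\F_p$-algebra is almost perfect.
\item \textup{(Theorems 2.0.8 and 6.0.3, Section 4.3.)} A $p$-divisible group $H$ over a $p$-complete ring spectrum has an identity component $H^\circ$, compatibly with base change. There is a commutative $R$-algebra $A$ classifying orientations of $G^\circ$. It is even and weakly $2$-periodic, its formal group is $G^\circ$, and $\pi_0R\cong\pi_0A$.
\item \textup{(Section 6.3.)} The ring spectrum $R[1/p]$ is discrete.
\end{enumerate}
\end{theo}

We call $A$ the \emph{oriented deformation ring} of $G_0$, and $h$ its height. It is $p$-complete. If $R_0=k$ and $G_0$ is connected of height $n$, then $A=E_n$. The notation $R,J,G,A,h$ is fixed until the end of the fourth section.

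The universal property of $R$ concerns maps that are continuous for the $J$-adic topology. We need information on all maps to $p$-complete rings.

\begin{prop}\label{discrete fibers}
For every $p$-complete commutative ring spectrum $B$, the map $\Map(R,B)\to\M(B)$ classifying $G$ has discrete fibers.
\end{prop}

\begin{proof}
Let $L$ be the cotangent complex of $\Spec R\to\M$. It is a connective $R$-module. We first show that $p$ acts invertibly on $L$.

The ring $\bar R=\pi_0R/p$ is $F$-finite, since it is Noetherian and complete along an ideal with $F$-finite quotient $R_0$. Hence $L_{\bar R}$ is almost perfect. So is $L_{\bar R/R}$, because $\bar R$ is almost of finite presentation over the Noetherian ring $R$ \cite[7.2.4.31 and 7.4.3.18]{HA}. It follows that $L_R\otimes_R\bar R$ is almost perfect. By \ref{Lurie}(2), so is $L\otimes_R\bar R$.

Suppose that $L\otimes_R\bar R\neq0$, and let $Q$ be its lowest nonzero homotopy group, in degree $i\geq0$. It is finitely generated, so $Q'=Q/JQ$ is nonzero by Nakayama's lemma. We get a nonzero map $L\to\Sigma^iQ'$. But \ref{Lurie}(1), applied to $R_0\oplus\Sigma^iQ'$, says that the space of such maps is contractible. Therefore $L\otimes_R\bar R=0$. The two homotopy groups of the cofiber of $p$ on $\pi_0R$ are $\bar R$-modules, so $(L/p)\otimes_R\pi_0R=0$. As $L/p$ is connective, $L/p=0$.

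We may now replace $B$ by its connective cover. The groups $\pi_mB$ are derived $p$-complete, so $\Hom_R(L,\pi_mB)=0$ for any map $R\to\pi_0B$. The map $\tau_{\leq m}B\to\tau_{\leq m-1}B$ is a square-zero extension by $\Sigma^m\pi_mB$. Since $\M$ is cohesive and nilcomplete, induction on the Postnikov tower gives
\[\Map(R,B)\simeq\Map(R,\pi_0B)\times_{\M(\pi_0B)}\M(B).\]
Finally, $\Map(R,\pi_0B)\to\M(\pi_0B)$ is a map from a set to a $1$-groupoid, so its fibers are discrete.
\end{proof}

\subsection*{Chromatic layers}

Choose a complex orientation of $A$. It gives classes $v_0=p,v_1,v_2,\ldots$ in $\pi_*A$, and $v_0,\ldots,v_h$ generate the unit ideal. For $0\leq t\leq h$, put
\[K_t=A/(v_0,\ldots,v_{t-1})[v_t^{-1}],\]
where the quotient is an iterated cofiber. In particular $K_0=A[1/p]$. For $t\geq1$, the $K(t)$-localization of an $A$-module $N$ is the completion of $N[v_t^{-1}]$ along $(v_0,\ldots,v_{t-1})$ \cite[Section 4.5]{EllII}. So a map of $A$-modules is a $K(t)$-equivalence if and only if it becomes an equivalence after tensoring with $K_t$.

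\begin{lemm}\label{devissage}
Every $A$-module $N$ belongs to $\langle K_0\otimes_AN,\ldots,K_h\otimes_AN\rangle$. An $A$-module $M$ is $K(h)$-local if and only if $\Hom_A(K_t,M)=0$ for all $t<h$.
\end{lemm}

\begin{proof}
The fiber of $N/(v_0,\ldots,v_{t-1})\to K_t\otimes_AN$ is $v_t$-power torsion, so it lies in $\langle N/(v_0,\ldots,v_t)\rangle$. Since $N/(v_0,\ldots,v_h)=0$, the first claim follows by descending induction on $t$.

For $t<h$ we have $K_t\in\langle A[v_t^{-1}]\rangle$ and $K_h\otimes_AA[v_t^{-1}]=0$. By the first claim,
\[\langle K_0,\ldots,K_{h-1}\rangle=\langle A[v_0^{-1}],\ldots,A[v_{h-1}^{-1}]\rangle.\]
The condition on $M$ thus says that $M$ is complete along $(v_0,\ldots,v_{h-1})$. The class $v_h$ acts invertibly on such a module, so this is equivalent to being $K(h)$-local.
\end{proof}

\section{The double loop space}

Fix $1\leq t\leq h$ and put $r=h-t$. In this section we compute $\Omega^2\Map(A,-)$ on $K(t)$-local rings. We need two more facts about a $K(t)$-local commutative $A$-algebra $B$.

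First, there is a $p$-divisible group $G^Q$ of height $t$ over $B$, with $G^Q[p^j]=\Spec B^{B\Z/p^j}$ \cite[Section 4.6]{EllII}. It is compatible with base change. For a $p$-divisible group $H$ over $B$, the space of preorientations of $H^\circ$ is naturally $\Map(G^Q,H)$. The orientations are the components corresponding to monomorphisms with \'etale quotient \cite[Sections 2.2, 2.4 and 2.5]{EllIII}. In particular, we have over $B$ a short exact sequence
\begin{equation}\label{connected etale}
0\to G^Q\to G\to G^\et\to0
\end{equation}
with $G^\et$ \'etale of height $r$. It is a cofiber sequence of flat sheaves of connective $\Z$-modules.

The second fact is a case of the Eilenberg-Moore theorem of \cite{HL,BCSY}. We include the short proof.

\begin{lemm}\label{EM}
For $\pi=\Z/p^j$, the natural map $L_{K(t)}(B\otimes_{B^{B\pi}}B)\to B^\pi$ is an equivalence.
\end{lemm}

\begin{proof}
Consider the functor $N\mapsto N^{h\pi}$ from $K(t)$-local $B$-modules with $\pi$-action to $K(t)$-local $B^{B\pi}$-modules. It preserves colimits by $K(t)$-local Tate vanishing \cite{HS}, so its left adjoint is fully faithful.

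It is also conservative. If $N^{h\pi}=0$, the Gysin sequence of the circle bundle $B\Z\to B\pi$ gives $N^{h\Z}=0$. Hence $g-1$ is invertible on $N$, where $g$ generates $\pi$. As $(g-1)^{p^j}$ is divisible by $p$ in $\Z[\pi]$, the number $p$ is invertible on $N$, and $N=0$.

The functor is therefore an equivalence. The map in the statement is the counit at $N=B^\pi$.
\end{proof}

\begin{cons}\label{splitting algebra}
Let $T_j$ be the finite \'etale $L_{K(t)}A$-algebra classifying isomorphisms $(\Z/p^j)^r\cong G^\et[p^j]$. Put $B_t=L_{K(t)}\colim_jT_j$. Over $B_t$, we have $G^\et\cong(\Q_p/\Z_p)^r$.

Each map $T_j\to T_{j+1}$ is finite \'etale and faithfully flat, so it has a $T_j$-linear retraction. It follows that $T_0=L_{K(t)}A$ is a retract of the $A$-module $B_t$. Hence $K_t$ is a retract of $K_t\otimes_AB_t$.
\end{cons}

\begin{prop}\label{double loop}
There is an equivalence of commutative $B_t$-algebras
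\[L_{K(t)}\Big(B_t\otimes_A\int_{S^2}A\Big)\simeq L_{K(t)}\colim_jB_t^{(\Z/p^j)^r},\]
where the transition maps are induced by the projections $\Z/p^{j+1}\to\Z/p^j$. The module $B_t\otimes_AC_3$ is $K(t)$-acyclic. If $t=h$, then so is $B_t\otimes_AC_1$.
\end{prop}

\begin{proof}
Let $B$ be a $K(t)$-local commutative $B_t$-algebra. All the identifications below are natural in $B$. Let $\M^{\mathrm{or}}(B)$ be the space of $p$-divisible groups over $B$ with an orientation of the identity component. By the definition of $A$,
\[\Map(A,B)\simeq\Map(R,B)\times_{\M(B)}\M^{\mathrm{or}}(B).\]
By \ref{discrete fibers}, the map $\Map(A,B)\to\M^{\mathrm{or}}(B)$ has discrete fibers. It therefore induces an inclusion of components on $\Omega$ and an equivalence on $\Omega^2$.

The space $\Omega\M^{\mathrm{or}}(B)$ is the space of automorphisms of $G$ under $G^Q$. This is a union of components of the fiber of $\Map(G,G)\to\Map(G^Q,G)$ over the inclusion. Subtracting the identity and using \eqref{connected etale}, we identify that fiber with
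\[\Map(G^\et,G)\simeq\Map_\Z\big((\Q_p/\Z_p)^r,G(B)\big)\simeq\big(\lim\nolimits_jG[p^j](B)\big)^r.\]
If $t=h$, then $r=0$ and this space is contractible. In that case $\Omega\Map(A,B)$ is contractible.

In general, $G^\et[p^j](B)$ is discrete. Using \ref{EM}, we find
\[\Omega\,G[p^j](B)\simeq\Omega\,G^Q[p^j](B)\simeq\Omega\Map_{B_t}(B_t^{B\Z/p^j},B)\simeq\Map_{B_t}(B_t^{\Z/p^j},B).\]
The map $p:G^Q[p^{j+1}]\to G^Q[p^j]$ is induced by the projection $\Z/p^{j+1}\to\Z/p^j$. Hence
\[\Omega^2\Map(A,B)\simeq\lim\nolimits_j\Map_{B_t}\big(B_t^{(\Z/p^j)^r},B\big).\]
The right hand side is a limit of sets, so $\Omega^3\Map(A,B)$ is contractible. The three claims now follow from \ref{basic}(3).
\end{proof}

\section{Higher Hochschild cohomology}

It remains to treat the rational layer.

\begin{lemm}\label{rational}
For every $d\geq1$, the module $K_0=A[1/p]$ belongs to $\langle C_d\rangle$.
\end{lemm}

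\begin{proof}
Choose $f_1,\ldots,f_m\in\pi_0A$ generating the unit ideal, such that each $\pi_2A[1/f_i]$ contains a unit. Let $f$ be a nonempty product of the $f_i$ and put $A'=A[1/pf]$. By the Mayer-Vietoris sequence, it suffices to show that each such $A'$ is in $\langle C_d\rangle$.

A unit in $\pi_2A'$ gives a map $P=\Q[u^{\pm1}]\to A'$, where $\Q[u]$ is the free commutative $\Q$-algebra on a class of degree $2$. By \ref{Lurie}(3) and (4), the map $R[1/pf]\otimes_\Q P\to A'$ is an equivalence. Therefore $A'\otimes_PC_d(P)$ is a retract of $C_d(A')$.

We have $\int_{S^d}P\simeq P\otimes_\Q\Sym(\Sigma^{d+2}\Q)$, so $\Sigma^{d+2}A'$ is a retract of $C_d(A')$. Since $S^d$ is connected, $C_d(A')\simeq C_d(A)[1/pf]$, which lies in $\langle C_d\rangle$.
\end{proof}

\begin{prop}\label{localizing}
We have $\langle C_1\rangle=\langle C_2\rangle=\langle K_0,\ldots,K_{h-1}\rangle$, and $\langle C_d\rangle=\langle K_0\rangle$ for $d\geq3$.
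\end{prop}

\begin{proof}
Recall that $K_t$ is a retract of $K_t\otimes_AB_t$. So \ref{double loop} gives $K_t\otimes_AC_3=0$ for $1\leq t\leq h$, and $K_h\otimes_AC_1=0$. By \ref{devissage},
\[C_3\in\langle K_0\rangle\quad\text{and}\quad C_1\in\langle K_0,\ldots,K_{h-1}\rangle.\]
Together with \ref{basic}(2) and \ref{rational}, this settles the case $d\geq3$.

Let $1\leq t<h$. By \ref{double loop}, the module $K_t\otimes_AB_t\otimes_AC_2$ is a sum of infinitely many copies of $K_t\otimes_AB_t$. It has $K_t$ as a retract, so $K_t\in\langle C_2\rangle$. With \ref{rational} and \ref{basic}(2), we get
\[\langle K_0,\ldots,K_{h-1}\rangle\subset\langle C_2\rangle\subset\langle C_1\rangle\subset\langle K_0,\ldots,K_{h-1}\rangle.\qedhere\]
\end{proof}

\begin{theo}\label{main}
Let $A$ be an oriented deformation ring of height $h$ and $M$ an $A$-module. For $d=1,2$, the action map $\HC{d}(A,M)\to M$ is an equivalence if and only if $M$ is $K(h)$-local. For $d\geq3$, it is an equivalence if and only if $M$ is $p$-complete.

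In particular, $\HC{d}(A)\to A$ is an equivalence for all $d\geq3$.
\end{theo}

\begin{proof}
By \ref{basic}(1), the action map is an equivalence if and only if $\Hom_A(-,M)$ vanishes on $\langle C_d\rangle$. Now apply \ref{localizing} and \ref{devissage}, and recall that $M$ is $p$-complete if and only if $\Hom_A(A[1/p],M)=0$.
\end{proof}

Nonsymmetric coefficients give no further examples.

\begin{coro}
Let $M$ be any $\oper{E}_d$-module over $A$. The action map is an equivalence if and only if $M$ is symmetric and satisfies the condition of \ref{main}. If $d=2$ or $d\geq4$, that condition already implies that $M$ is symmetric.
\end{coro}

\begin{proof}
Put $U=\int_{S^{d-1}}A$. The action map $\Hom_U(A,M)\to M$ is $U$-linear and its source is an $A$-module. If it is an equivalence, then $M$ is symmetric. The first claim thus follows from \ref{main}.

The fiber $C_{d-1}$ of $U\to A$ is $K(h)$-acyclic if $d=2$ and rational if $d\geq4$. If $M$ satisfies the condition of \ref{main}, then $\Hom_U(C_{d-1},M)=0$, and the action map is an equivalence.
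\end{proof}

\begin{coro}\label{two type}
If a map of spaces $X\to Y$ is an equivalence on $2$-truncations, then $\int_XA\to\int_YA$ is an equivalence modulo $p$. In particular, the unit map
\[A\to\int_{S^{d-1}\times\R}A\]
is an equivalence modulo $p$ for $d\geq4$. For $A=E_n$ with $n\geq2$, this fails when $d=2$ or $3$.
\end{coro}

\begin{proof}
Since $C_3$ is rational, \ref{basic}(3) shows that $\Map(A,B)$ is $2$-truncated for every $p$-complete $B$. So $\int_XA$ and $\int_YA$ corepresent the same functor on $p$-complete rings. For the last claim, $\langle C_1\rangle=\langle C_2\rangle$ contains $K_1$, which is not rational.
\end{proof}

\section{Computations}

We first apply \ref{main} to two families of ring spectra.

\begin{prop}\label{transchromatic}
For $1\leq t<n$, the map $\HC{d}(L_{K(t)}E_n)\to L_{K(t)}E_n$ is an equivalence if and only if $d\geq3$.
\end{prop}

\begin{proof}
The functor $\int_{S^d}$ preserves $K(t)$-equivalences, so $\HC{d}(L_{K(t)}E_n)\simeq\HC{d}(E_n,L_{K(t)}E_n)$. The module $L_{K(t)}E_n$ is $p$-complete and is not $K(n)$-local.
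\end{proof}

\begin{prop}
For every prime $p$, the map $\HC{d}(\TMF^\wedge_p)\to\TMF^\wedge_p$ is an equivalence if and only if $d\geq3$. For $d\geq3$, the cofiber of $\TMF\to\int_{S^d}\TMF$ is rational.
\end{prop}

\begin{proof}
Choose $N\geq3$ prime to $p$, and put $T=\TMF^\wedge_p$ and $T'=\TMF(N)^\wedge_p$. Then $T'$ is the oriented deformation ring of the $p$-divisible group of the universal elliptic curve over the affine curve $Y(N)_{\F_p}$ \cite[Section 7]{EllII}. It has height $2$. It is not $K(2)$-local, because ordinary elliptic curves exist.

The map $\TMF[1/N]\to\TMF(N)$ is a faithful Galois extension with finite group \cite[Theorem 7.6]{MM}, hence so is $T\to T'$. In particular $T'$ is a dualizable $T$-module, and $T'\otimes_TT'\to T'$ is the projection onto a factor. The latter implies that $\Map(T',B)\to\Map(T,B)$ has discrete fibers for all $B$. By \ref{basic}(3),
\[T'\otimes_TC_d(T)\simeq C_d(T')\quad\text{for }d\geq2.\]

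For $d\geq3$, faithfulness and \ref{localizing} give $C_d(T)/p=0$. So the action map of $T$ is an equivalence. We also get $C_d(\TMF)/p\simeq C_d(T)/p=0$ for every $p$, which is the last claim.

On the other hand, $\Hom_T(C_2(T),T')\neq0$ by \ref{main}. As $T'$ is dualizable, $\Hom_T(C_2(T),T)\neq0$. By \ref{basic}(2), $\Hom_T(C_1(T),T)\neq0$ as well.
\end{proof}

\subsection*{Higher Hochschild homology of the Lubin-Tate spectrum}

Write $E=E_n$, $E_*=\pi_*E$ and $S=\pi_0E$. By Landweber exactness, $\Gamma=\pi_0(E\otimes E)$ is flat over $S$. It classifies isomorphisms between the two pullbacks of the formal group. Let $I$ be the kernel of the multiplication $\Gamma\to S$, and put $V=I/I^2$.

\begin{lemm}\label{flat}
The $S$-module $V$ is flat and $\Tor^\Gamma_*(S,S)\cong\Lambda^*V$ as algebras. The fiber of $V$ at a prime where the formal group has height $t\geq1$ has dimension $n-t$. Moreover $V[1/p]\cong\Omega^1_{S[1/p]/\Q}\oplus S[1/p]$.
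\end{lemm}

\begin{proof}
In this proof cotangent complexes are the algebraic ones. Put $N=L_{\Gamma/S}\otimes^{\mathbb L}_\Gamma S$, so that $H_0N=V$. Let $\kappa$ be the residue field of a prime of $S$, and $t$ the height of the formal group over $\kappa$.

If $t\geq1$, put $S_t=k[[u_t,\ldots,u_{n-1}]][u_t^{-1}]$, with $S_n=k$. By Lazard's theorem on isomorphisms between formal groups of height $t$, the ring $\kappa\otimes_S\Gamma$ is a filtered colimit of finite \'etale algebras over $\kappa\otimes_{\F_p}S_t$. If $t=0$, an isomorphism of formal groups is determined by its derivative $b$, and
\[\Gamma[1/p]\cong S[1/p]\otimes_\Q S[1/p][b^{\pm1}].\]
The rings $S_t$ and $S[1/p]$ are regular. By Popescu's theorem they are filtered colimits of smooth algebras over their prime fields. So $N\otimes^{\mathbb L}_S\kappa$ is concentrated in degree $0$ in all cases. The statements on the fibers and on $V[1/p]$ follow, since $u_t,\ldots,u_{n-1}$ is a $p$-basis of $S_t$.

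To show that $N$ is a flat module, it suffices to show that $N\otimes^{\mathbb L}S/\fp$ has no higher homology for every prime $\fp$. Suppose that $\fp$ is a maximal counterexample. For $x\notin\fp$, the module $S/(\fp,x)$ is filtered by quotients of $S$ by larger primes. So $N\otimes^{\mathbb L}S/(\fp,x)$ has no higher homology, and $x$ acts bijectively on the higher homology of $N\otimes^{\mathbb L}S/\fp$. This homology is then that of $N\otimes^{\mathbb L}\kappa(\fp)$, a contradiction.

Finally, $S\otimes^{\mathbb L}_\Gamma S$ is the Hochschild homology of $\Gamma$ over $S$ with coefficients in $S$. Its Hochschild-Kostant-Rosenberg filtration \cite[Section 2.2]{BMS} has graded pieces $\Sigma^j\Lambda^jN=\Sigma^j\Lambda^jV$.
\end{proof}

If $U$ is an augmented commutative $E$-algebra with $\pi_*U$ flat over $E_*$, the bar construction gives a convergent multiplicative spectral sequence
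\begin{equation}\label{bar}
\Tor^{\pi_*U}_{*,*}(E_*,E_*)\Longrightarrow\pi_*(E\otimes_UE).
\end{equation}
Its zeroth column splits off, and its first column consists of permanent cycles. In the next statement, $\Sym$ denotes symmetric powers over $S$ in the graded sense.

\begin{theo}\label{homotopy groups}
\leavevmode
\begin{enumerate}
\item $\pi_*\int_{S^1}E\cong E_*\otimes_S\Lambda^*(\Sigma V)$ as an $E_*$-algebra.
\item $\pi_*\int_{S^2}E$ is even and flat over $E_*$. It has an exhaustive increasing filtration whose associated graded is the divided power algebra on $E_*\otimes_S\Sigma^2V$.
\item For $d\geq3$, $\pi_*\int_{S^d}E\cong E_*\oplus\bigoplus_{j\geq1}E_*\otimes_S\Sym^j(\Sigma^dV[1/p])$ as an $E_*$-algebra.
\end{enumerate}
\end{theo}

\begin{proof}
We apply \eqref{bar} to \eqref{suspension}. For $d=1$, the $\mathrm E^2$-page is $E_*\otimes_S\Lambda^*(\Sigma V)$ by \ref{flat}. It is generated by the first column, so the spectral sequence collapses. The abutment is flat, hence torsion free, so its odd elements square to zero. The part of the augmentation ideal of filtration one is $E_*\otimes_S\Sigma V$. Its inclusion extends to a map from the exterior algebra, which is an isomorphism on associated gradeds. This proves (1).

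A flat module is a filtered colimit of finite free modules. So for $d=2$ the $\mathrm E^2$-page is the divided power algebra on $E_*\otimes_S\Sigma^2V$. It is even, which proves (2).

After inverting $p$, the $\Tor$ algebra of the free graded commutative algebra on $\Sigma^{d-1}V$ is the free one on $\Sigma^dV$. The argument for (1) then shows by induction that $\pi_*\int_{S^d}E[1/p]$ is the free graded commutative $E_*[1/p]$-algebra on $\Sigma^dV[1/p]$, for all $d\geq1$. For $d\geq3$, the augmentation ideal $C_d$ is already rational by \ref{localizing}. This proves (3).
\end{proof}

\section{A converse}

In this section $k$ is algebraically closed and $E=E_n$ is attached to a connected $p$-divisible group $G_0$ over $k$. We let $\fm$ be the maximal ideal of $\pi_0E$ and $K=E/\fm$ the associated Morava $K$-theory.

\begin{theo}\label{converse}
Let $A$ be an augmented commutative $E$-algebra with $\pi_*A\cong E_*[[x_1,\ldots,x_r]]$, $|x_i|=0$. For $d=1,2$, the map $\HC{d}(A)\to A$ is an equivalence if and only if $r=0$. For $d=3$, the following are equivalent:
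\begin{enumerate}
\item[(a)] $\HC{3}(A)\to A$ is an equivalence;
\item[(b)] $A\simeq E^{(\CP^\infty)^r}$;
\item[(c)] $A$ is equivalent to the oriented deformation ring of $G_0\times(\Q_p/\Z_p)^r$.
\end{enumerate}
\end{theo}

The equivalence of (b) and (c) is a spectral form of Serre-Tate coordinates. The point of the theorem is that (a) implies them.

After a translation, we may assume that the $x_i$ generate the augmentation ideal. Put $A^{(0)}=A$ and $A^{(j+1)}=E\otimes_{A^{(j)}}E$. Then $A^{(j)}$ corepresents $\Omega^j\Map_E(A,-)$, with loops based at the augmentation.

\begin{lemm}\label{vanishing}
If $\HC{d}(A)\to A$ is an equivalence, then so is $K\to K\otimes_EA^{(d)}$.
\end{lemm}

\begin{proof}
The $A$-module $K$ is finite, so $\Hom_A(C_d(A),K)=0$. By duality over the graded field $K_*$, the module $E\otimes_AC_d(A)$ is $K(n)$-acyclic. So $\Omega^d\Map(A,B)$ is contractible for every $K(n)$-local commutative $E$-algebra $B$. The space $\Map(E,B)$ is discrete, since $C_1(E)$ is $K(n)$-acyclic. Hence $\Omega^d\Map_E(A,B)$ is contractible.
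\end{proof}

We use \eqref{bar} twice, as in the proof of \ref{homotopy groups}. The ring $\pi_*A^{(1)}$ is exterior on the suspensions $\sigma x_i$. The ring $\pi_*A^{(2)}$ is even and free over $E_*$, and its associated graded is the divided power algebra on the classes $\sigma^2x_i$. Put
\[H=\pi_0A^{(2)}/\fm,\qquad z_i=u^{-1}\sigma^2x_i\in H.\]
The $k$-algebra $H$ has a filtration $F$ whose associated graded is the divided power algebra on $z_1,\ldots,z_r$. It is a Hopf algebra, since $A^{(2)}$ is a cogroup object.

\begin{lemm}\label{reduced}
If $K\to K\otimes_EA^{(3)}$ is an equivalence, then $H$ is an increasing union of finite products of copies of $k$.
\end{lemm}

\begin{proof}
\emph{Step 1: a presentation of $H$.} For $\alpha=(i,l)$ with $1\leq i\leq r$ and $l\geq0$, choose $y_\alpha\in F_{p^l}H$ in the augmentation ideal lifting $\gamma_{p^l}(z_i)$. Give it weight $p^l$. The monomials in the $y_\alpha$ with exponents less than $p$ form a basis of $H$ adapted to the filtration. Since $\gamma_{p^l}(z_i)^p=0$, the element $y_\alpha^p$ is a combination $g_\alpha$ of such monomials of positive weight less than $p^{l+1}$. These involve only the variables $y_{(i',l')}$ with $l'\leq l$.

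Let $P$ be the polynomial ring over $k$ on the $y_\alpha$, let $\fn=(y_\alpha)$, and put $f_\alpha=y_\alpha^p-g_\alpha\in\fn$. The leading forms $y_\alpha^p$ form a regular sequence, hence so do the $f_\alpha$. We have $H=P/\fa$ with $\fa=(f_\alpha)$. Moreover $H$ is the union of the finite dimensional algebras
\[H_m=k[y_\alpha:l<m]/(f_\alpha:l<m).\]

\emph{Step 2: adjoining roots.} Put $P'=k[y_\alpha^{1/p^\infty}]$ and $H'=H\otimes_PP'$. Since $P'$ is perfect, $k\otimes^{\mathbb L}_{P'}k=k$. The homology of $H'\otimes^{\mathbb L}_{P'}k$ is an exterior algebra on classes of degree one, one for each $f_\alpha$. Hence
\[k\otimes^{\mathbb L}_{H'}k\simeq k\otimes^{\mathbb L}_{H'\otimes^{\mathbb L}_{P'}k}k\]
has homology in even degrees only.

We realize $H\to H'$ by a map of ring spectra. The $\oper{E}_2$-ring $\Sigma^\infty_+\mathbb N$ is obtained from the free $\oper{E}_2$-ring on a class of degree $0$ by attaching even dimensional $\oper{E}_2$-cells \cite[Section 3]{ABM}. The fiber of $A^{(2)}\to E$ is even. So the augmentation $\Sigma^\infty_+\mathbb N\to E$ that kills the generator lifts to an $\oper{E}_2$-map to $A^{(2)}$ sending the generator to a lift of $y_\alpha$. As $A^{(2)}$ is commutative, we can multiply these maps. We obtain a map of augmented $\oper{E}_2$-algebras over $E$ from the monoid algebra $E[y_\alpha]$ on all the variables to $A^{(2)}$. Then
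\[D=A^{(2)}\otimes_{E[y_\alpha]}E[y_\alpha^{1/p^\infty}]\]
is an augmented associative $E$-algebra under $A^{(2)}$. Its homotopy is even and free over $E_*$, and $\pi_0D/\fm=H'$.

\emph{Step 3: the linear parts of the $f_\alpha$ are linearly independent.} Suppose not. The $f_\alpha$ form a basis of $\fa/\fn\fa$, so some nonzero $f\in\fa/\fn\fa$ maps to zero in $\fn/\fn^2$. The change of rings spectral sequence of $P\to H$ gives a natural exact sequence
\[\Tor_2^H(k,k)\to\fa/\fn\fa\to\fn/\fn^2.\]
So $f$ lifts to a class $\xi\in\Tor_2^H(k,k)$. By flatness, the middle term is unchanged when $P\to H$ is replaced by $P'\to H'$. Therefore $\xi$ has nonzero image in $\Tor_2^{H'}(k,k)$.

Now compare the bar spectral sequences along
\[K\otimes_EA^{(3)}\to K\otimes_E(E\otimes_DE).\]
On $\mathrm E^2$-pages, this is $\Tor^H(k,k)[u^{\pm1}]\to\Tor^{H'}(k,k)[u^{\pm1}]$. The target is even by Step 2, so it has no differentials. Hence $\xi$ is never a boundary. It is a permanent cycle, because it lies in the second column and the zeroth column splits off. Thus $\pi_*(K\otimes_EA^{(3)})$ has a nonzero class of positive filtration, contrary to the hypothesis.

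\emph{Step 4.} By Step 3, the $rm$ equations defining $H_m$ have independent linear parts in the $rm$ variables. So the local ring of $H_m$ at the augmentation is $k$, and the same holds for $H$. As $H$ is integral over $k$, every point of the group scheme $\Spec H$ is $k$-rational. By translation, all its local rings are $k$. So $H$ is reduced, and each $H_m$ is a product of copies of $k$.
\end{proof}

\begin{proof}[Proof of \ref{converse}]
Suppose that the action map is an equivalence for $d=1$ or $2$. By \ref{basic}, it is one for $d=2$. Then $H=k$ by \ref{vanishing}, so $r=0$. The converse is \ref{main}.

We show that (a) implies (b). Let $X$ be the component of the augmentation in $\Map_E(A,E)$. By \ref{vanishing}, $X$ is $2$-truncated. By \ref{reduced}, $H$ is spanned by idempotents.

Every homomorphism $\lambda:H\to k$ is induced by a map of commutative $E$-algebras $A^{(2)}\to E$. Indeed, $\pi_0L_{K(n)}A^{(2)}$ is the $\fm$-adic completion of $\pi_0A^{(2)}$, so the idempotents of $H$ lift to it. Invert the lifts of all the idempotents $e$ with $\lambda(e)=1$. The result is a commutative $E$-algebra $E'$ with $K\otimes_EE'\simeq K$, so that $L_{K(n)}E'\simeq E$.

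The $z_i$ are linearly independent as functions on the $k$-points of $H$. We can therefore choose $\lambda_1,\ldots,\lambda_r$ such that the matrix $(\lambda_j(z_i))$ is invertible. Their lifts are points of $\Omega^2X$, and together they give a map $\bigvee_rS^2\to X$. Since $X$ is $2$-truncated, this map extends over $Y=(\CP^\infty)^r$. The adjoint of the extension is a map of augmented $E$-algebras
\[\phi:A\to E^Y,\qquad\pi_0E^Y=\pi_0E[[s_1,\ldots,s_r]].\]
The coefficient of $s_j$ in $\phi(x_i)$ is found by restricting to the $j$-th sphere. Under the adjunction between suspension and loops in augmented algebras, the image of $x_i$ in $\tilde E^0(S^2)=\pi_2E$ is, up to sign, the image of $\sigma^2x_i$ under the lift of $\lambda_j$. So the Jacobian matrix of $\phi$ is, modulo $\fm$, a unit multiple of $(\lambda_j(z_i))$. Hence $\phi$ is an equivalence.

Let $A'$ be the oriented deformation ring of $G_0\times(\Q_p/\Z_p)^r$. By classical deformation theory, $\pi_0A'$ is a power series ring over $W(k)$ in $n+r-1$ variables. The connected part of the universal deformation gives a map $E\to A'$. The product of $(\Q_p/\Z_p)^r$ with the universal deformation of $G_0$ gives a retraction $A'\to E$. Thus $A'$ is an augmented $E$-algebra with $\pi_*A'\cong E_*[[x_1,\ldots,x_r]]$. It satisfies (a) by \ref{main}, so $A'\simeq E^Y$. This shows that (b) is equivalent to (c), and that (c) implies (a).
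\end{proof}

\section{Base change for Hochschild cohomology}

For an $\oper{E}_d$-algebra $B$ over a commutative ring spectrum $A$, let $\HC{d}(B|A)$ be its higher Hochschild cohomology computed in $A$-modules. Horel \cite{Horel} compares it with $\HC{d}(B)$ when $A=E_n$ and $B$ is $K(n)$-local.

\begin{theo}\label{base change}
Let $A$ be an oriented deformation ring and $d\geq3$. For every $p$-complete $\oper{E}_d$-algebra $B$ over $A$, the map
\[\HC{d}(B|A)\to\HC{d}(B)\]
is an equivalence.
\end{theo}

\begin{proof}
Put $U=\int_{S^{d-1}}A$ and $W=\int_{S^{d-1}\times\R}B$. Then $W$ is an associative $U$-algebra. The corresponding factorization homology computed in $A$-modules is $W'=A\otimes_UW$. Indeed, the formula $B^{\otimes_Aj}\simeq A\otimes_{A^{\otimes j}}B^{\otimes j}$ proves the analogous statement for disjoint unions of disks, and factorization homology is a sifted colimit of these values.

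By adjunction, the map in the statement is the map
\[\Hom_{W'}(B,B)\to\Hom_{W'}(A\otimes_UB,B)\]
induced by the counit $A\otimes_UB\to B$. The algebra $U$ acts on $B$ through $A$. By \eqref{suspension}, the fiber of the counit is therefore $C_d(A)\otimes_AB$. This is rational by \ref{localizing}, so it has no nonzero maps to the $p$-complete module $B$.
\end{proof}

\begin{rem}
The bound on $d$ is optimal. Take $A=E_n$ and $B=L_{K(t)}E_n$ with $1\leq t<n$. Then $\HC{d}(B|A)\simeq B$ for all $d$, since $A\to B$ is a $K(t)$-equivalence. By \ref{transchromatic}, the map of \ref{base change} is not an equivalence for $d\leq2$.
\end{rem}

\end{document}
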